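\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{array}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\renewcommand{\O}{\mathcal O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\coh}{coh}

\begin{document}

\title[Cyclic strong exceptional collections: a short proof]{On surfaces with a cyclic strong exceptional collection of line bundles: a short proof of the classification}
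\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of A.\,Elagin, J.\,Xu and S.\,Zhang: the classification of smooth projective surfaces with a cyclic strong exceptional collection of line bundles of maximal length, and the description of such collections as augmentations. The main step combines the Hodge index theorem with a sorting procedure. We use neither the toric surface attached to a collection nor the list of types of weak del Pezzo surfaces. The classification takes the form of a single parity condition on chains of $(-2)$-curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with cyclic strong exceptional collections of line bundles. Surfaces are smooth, connected and projective, and the ground field is algebraically closed of characteristic zero. A collection $(\O_X(D_1),\ldots,\O_X(D_n))$ on a surface $X$ extends to a \emph{helix} $(D_i)_{i\in\Z}$ with $D_{i+n}=D_i-K_X$. It is \emph{cyclic strong exceptional} if every $n$ consecutive terms of the helix give a strong exceptional collection. It has \emph{maximal length} if $n$ equals the rank $\rho(X)+2$ of the numerical Grothendieck group, and it is \emph{full} if it generates $\D^b(\coh X)$. Full exceptional collections have maximal length. We consider two questions.

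\medskip
\textbf{Question 1.} On which surfaces is there a cyclic strong exceptional collection of line bundles of maximal length?

\textbf{Question 2.} Is every such collection built from a collection on a minimal surface?

\medskip
Lutz Hille and Markus Perling \cite{HP} introduced the language in which these questions are studied. They replaced a collection by its \emph{toric system}, the cycle of differences $A_i=D_{i+1}-D_i$, and defined the \emph{augmentation} of a toric system along a blow-up. They also showed that a full collection as above on a rational surface forces $K_X^2\ge 3$, and they settled the existence problem for del Pezzo surfaces and for toric surfaces. Alexey Elagin and Valery Lunts \cite{EL} answered Question~2 for del Pezzo surfaces.

Complete answers to both questions are due to Alexey Elagin, Junyan Xu and Shizhuo Zhang \cite[Theorems 1 and 2]{EXZ}. Their answer to Question~1 is a table of types of weak del Pezzo surfaces. We prove it in the following form. By a \emph{chain} we mean three $(-2)$-curves $C_1,C_2,C_3$ with $C_1\cdot C_2=C_2\cdot C_3=1$ and $C_1\cdot C_3=0$.

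\begin{introtheorem}[Propositions~\ref{prop_necessary} and~\ref{prop_sufficient}]
\label{thm_1}
For a surface $X$ the following are equivalent:
\begin{enumerate}
\item $X$ has a cyclic strong exceptional collection of line bundles of maximal length;
\item $X$ has a full cyclic strong exceptional collection of line bundles;
\item $X$ is a weak del Pezzo surface, $K_X^2\ge 3$, and
\begin{equation}
\label{eq_star}
K_X+C_1+C_3\in 2\Pic(X)\quad\text{for every chain $C_1,C_2,C_3$ on $X$.}\tag{$*$}
\end{equation}
\end{enumerate}
\end{introtheorem}

If $K_X^2\ne 4$, condition \eqref{eq_star} says that there are no chains, that is, all singularities of the anticanonical model are of type $\sA_1$ or $\sA_2$. The surfaces in (3) are exactly those in the table of \cite{EXZ}, see Appendix~\ref{section_app}.

The answer to Question 2 is proved on the way.

\begin{introtheorem}[See Theorem~\ref{thm_augm} and Corollary~\ref{cor_descent}]
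\label{thm_2}
Let $A$ be a toric system on a rational surface $X$ with $\chi(A_i)\ge 0$ for all $i$. Fix any sequence of blow-downs from $X$ to a Hirzebruch surface or to $\P^2$. Then some permutation of $A$ is an iterated augmentation along this sequence. If $A$ is cyclic strong exceptional, then so are all the intermediate toric systems.
\end{introtheorem}

The only earlier proof of these theorems known to us is that of \cite{EXZ}, and it proceeds by enumeration. A theorem of Hille and Perling, extended by Charles Vial \cite{Vi}, attaches a toric surface to $A$, which leads to fifteen possible sequences $(A_i^2)$. The $(-1)$-classes obtainable by permutations are then counted sequence by sequence. Nefness of $-K_X$ comes from a study of the positions of the blown-up points and a count of $0$-classes. Finally, existence and non-existence are checked against the list of all types of weak del Pezzo surfaces of degree at least $3$.

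None of these steps occurs below. Instead, given a $(-1)$-class $E$, we sort the terms of the helix that have equal anticanonical degree by the value of $D_i\cdot E$. The Hodge index theorem then forces $E$ to be one of the $A_i$ (Lemma~\ref{lemma_key}), and this gives Theorem~\ref{thm_2}. A chain produces four orthogonal $(-1)$-classes. Sorting by each in turn shows that $n\ge 8$ and $K_X^2\ge 4$. As $n+K_X^2=12$, both are equalities, and \eqref{eq_star} follows. Nefness of $-K_X$ is proved by restricting to one curve. For existence on blow-ups of $\P^2$ two explicit toric systems suffice.

Let us mention some related results. Daniel Chan \cite{Ch} proved that $-K_X$ is nef if $X$ has a $2$-tilting bundle, and Ryu Tomonaga \cite{To} proved that such bundles exist precisely on weak del Pezzo surfaces. Xun Lin and Shizhuo Zhang \cite{LZ} showed that a surface with a full exceptional collection of line bundles is rational. These results assume generation of the derived category, which condition (1) does not, and we do not use them.

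\medskip
The plan is as follows. Sections~\ref{section_div}--\ref{section_op} are preliminary. The statements on toric systems there come from \cite{HP,EL,EXZ}, and we include proofs. Theorem~\ref{thm_2} is proved in Sections~\ref{section_sort} and~\ref{section_crit}, and Theorem~\ref{thm_1} in Section~\ref{section_class}. What is new is condition \eqref{eq_star}, the proof of Lemma~\ref{lemma_key}, the proof of nefness in Proposition~\ref{prop_crit}, and the treatment of chains. From \cite{EXZ} we keep the plan of making a given $(-1)$-curve a member of the toric system and contracting it; other borrowed arguments are credited where they occur. No result of \cite{HP,EL,EXZ} is assumed in the proofs.

\section{Divisors and weak del Pezzo surfaces}
\label{section_div}

We write $K=K_X$ and $d=K^2$, and $\Num(X)$ for $\Pic(X)$ modulo numerical equivalence. From now on $n=\rho(X)+2\ge 3$. The \emph{degree} of a divisor is $\deg D=-K\cdot D$. The Riemann--Roch formula reads
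$$\chi(D)=\chi(\O_X)+\tfrac12(D^2+\deg D),$$
so $D^2\equiv\deg D\pmod 2$. If $d>0$, the Hodge index theorem gives
\begin{equation}
\label{eq_hodge}
d\,D^2\le(\deg D)^2,
\end{equation}
and the intersection form is negative definite on $K^\perp\subset\Num(X)$. If $X$ is rational, then $\Pic(X)=\Num(X)$ is unimodular and
\begin{equation}
\label{eq_12}
n+d=12.
\end{equation}

A \emph{$(-1)$-class} is a class of square $-1$ and degree $1$. A \emph{root} is a class of square $-2$ and degree $0$. For a root $R$, the reflection $D\mapsto D+(D\cdot R)R$ preserves $K$ and the intersection form. If $R,R'$ are orthogonal roots, then
\begin{equation}
\label{eq_half}
R+R'\notin 2\Pic(X),
\end{equation}
because a half of $R+R'$ would have square $-1$ and degree $0$.

A \emph{weak del Pezzo surface} is a rational surface with $-K$ nef and $d>0$. We use three textbook facts about such a surface, see \cite[Sections 8.1.3, 8.2.7 and Theorem 8.3.2]{Do}.
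\begin{itemize}
\item[(W1)] It is $\F_0$, $\F_2$, or is obtained from $\P^2$ by successive blow-ups of points.
\item[(W2)] If $d\ge3$, then $|-K|$ contains a smooth irreducible curve of genus one.
\item[(W3)] The intersection graph of the $(-2)$-curves is a union of Dynkin diagrams of types $\sA,\sD,\sE$. These curves are the simple roots of a root system $\Phi(X)\subset\Pic(X)$, whose positive roots are exactly the effective roots.
\end{itemize}
On an iterated blow-up of $\P^2$ we denote by $L,E_1,\ldots,E_r$ the usual orthogonal basis of the Picard group, so that $K=-3L+\sum E_i$. We put $L_{ijk}=L-E_i-E_j-E_k$.

\section{Toric systems}
\label{section_ts}

\begin{definition}[\cite{HP}]
A \emph{toric system} on $X$ is a family $A=(A_i)_{i\in\Z/n}$ in $\Pic(X)$ such that
$$A_i\cdot A_{i+1}=1,\qquad A_i\cdot A_j=0\ \ \text{for}\ j\ne i,i\pm1,\qquad \sum A_i=-K.$$
We call the $A_i$ its \emph{members}. Following \cite{EXZ}, we say that $A$ is \emph{of the first kind} if $\deg A_i\ge 0$ for all $i$.
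\end{definition}

The rule $D_{i+1}-D_i=A_i$ defines the helix of $A$, uniquely up to a common twist. A \emph{segment} is a class $S=D_j-D_i=A_i+\ldots+A_{j-1}$ with $0<j-i<n$. Its \emph{complement} $S'=-K-S$ is again a segment. Since $S\cdot S'=2$, we have
\begin{equation}
\label{eq_square}
S^2=\deg S-2.
\end{equation}
If $\chi(\O_X)=1$, this is equivalent to $\chi(-S)=0$, and it implies $\chi(S)=\deg S$. So the hypothesis of Theorem~\ref{thm_2} says that $A$ is of the first kind.

By definition, a helix is cyclic strong exceptional if and only if $H^1(\O_X)=H^2(\O_X)=0$ and
\begin{equation}
\label{eq_cse}
H^{*}(-S)=0,\quad H^{>0}(S)=0\quad\text{for all } S=D_j-D_i \text{ with } 0<j-i<n.
\end{equation}
We call a toric system \emph{cyclic strong exceptional} if its helix is.

\begin{lemma}[\cite{HP}]
\label{lemma_ts}
The differences $A_i=D_{i+1}-D_i$ of a cyclic strong exceptional collection of line bundles of maximal length form a toric system.
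\end{lemma}
\begin{proof}
Clearly $\sum A_i=-K$. By \eqref{eq_cse} and Riemann--Roch, \eqref{eq_square} holds for all segments. Hence $2A_i\cdot A_{i+1}=(A_i+A_{i+1})^2-A_i^2-A_{i+1}^2=2$. For $i+2\le j\le i+n-2$ put $T=D_j-D_{i+1}$. Then
\[2A_i\cdot A_j=(A_i+T+A_j)^2-(A_i+T)^2-(T+A_j)^2+T^2=0.\qedhere\]
\end{proof}

\begin{lemma}[\cite{HP}]
\label{lemma_basis}
Any $n-2$ consecutive members of a toric system form a basis of $\Num(X)$. In particular, a numerically nontrivial class has nonzero product with at least two members.
\end{lemma}
\begin{proof}
The lattice $\Num(X)$ has rank $n-2$, and the matrix $(A_i\cdot A_{j+1})_{1\le i,j\le n-2}$ is triangular with ones on the diagonal. So $A_1,\ldots,A_{n-2}$ span a sublattice of index one. The same holds after a cyclic renumbering.
\end{proof}

\begin{lemma}
\label{lemma_three}
A toric system of the first kind has at least three members of positive degree. In particular, $d=\sum\deg A_i\ge 3$.
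\end{lemma}
\begin{proof}
Let $x_i$ be integers such that $x_i=0$ whenever $\deg A_i>0$. Members of degree $0$ have square $-2$, so
$$\Bigl(\sum x_iA_i\Bigr)^2=-\sum(x_i-x_{i+1})^2.$$
If all members had degree $0$, Lemma~\ref{lemma_basis} would show that $X$ has no class of positive square. So some member has positive degree, and $K^\perp\subset\Num(X)$ has rank $n-3$. Moreover, one of the $x_i$ is now zero, so the right-hand side vanishes only if all $x_i$ do. Thus the members of degree $0$ are linearly independent in $K^\perp$, and there are at most $n-3$ of them.
\end{proof}

\section{Transpositions and augmentations}
\label{section_op}

In this section $A$ is a toric system of the first kind.

\subsection{Transpositions}
The sequence $\deg D_i$ is non-decreasing and grows by $d>0$ over a period. A maximal run of terms $D_i$ of equal degree is called a \emph{block}. Put
$$\Psi(A)=\{D_j-D_i\mid i\ne j,\ \deg D_i=\deg D_j\}.$$
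This set consists of the segments of degree $0$ and their negatives. Its elements are roots by \eqref{eq_square}.

Suppose $\deg A_k=0$. The \emph{transposition} at $A_k$ applies the reflection in $A_k$ to all members. It replaces $A_{k-1},A_k,A_{k+1}$ by
$$A_{k-1}+A_k,\quad -A_k,\quad A_k+A_{k+1}$$
and fixes the rest. The result is a toric system with the same degrees. In the helix, $D_{k+tn}$ and $D_{k+1+tn}$ are interchanged for all $t\in\Z$, so $\Psi(A)$ does not change. A \emph{permutation} is a composition of transpositions.

\subsection{Augmentations}
Let $p\colon X\to X'$ be the blow-up of a point, with exceptional curve $E$. We identify $\Pic(X')$ with $E^\perp\subset\Pic(X)$ by $p^*$. This preserves products and degrees. One says that $A$ is an \emph{elementary augmentation} of a toric system $A'$ on $X'$ if, up to cyclic renumbering,
\begin{equation}
\label{eq_augm}
A=(E,\ A'_1-E,\ A'_2,\ \ldots,\ A'_{n-2},\ A'_{n-1}-E).
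\end{equation}
Iterated elementary augmentations of toric systems on Hirzebruch surfaces or on $\P^2$ are the \emph{standard augmentations} of \cite{HP}.

\begin{lemma}[Compare {\cite[Proposition 3.3]{EL}}]
\label{lemma_contract}
Suppose $E$ is a member of $A$. Then $A$ is an elementary augmentation of a toric system $A'$ of the first kind on $X'$, and $\Psi(A')\subset\Psi(A)$. For every permutation $B'$ of $A'$, some permutation of $A$ is an elementary augmentation of $B'$.
\end{lemma}
\begin{proof}
Note that $n\ge4$. Renumber so that $A_1=E$ and define $A'$ by \eqref{eq_augm}. All $A'_i$ are orthogonal to $E$, and their sum is $-K+E=-K_{X'}$. We have $A'_1\cdot A'_{n-1}=(A_2+E)\cdot(A_n+E)=1$, while the other products of distinct members are the same as in $A$. So $A'$ is a toric system.

The members $A'_1$ and $A'_{n-1}$ have positive degree, and the others are members of $A$. Hence $A'$ is of the first kind and its segments of degree $0$ are segments of $A$. Finally, a transposition of $A'$ is the reflection in a member of $A$ orthogonal to $E$. Applying this reflection to both sides of \eqref{eq_augm} proves the last statement for one transposition, and one iterates.
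\end{proof}

\section{Sorting produces an augmentation}
\label{section_sort}

Let $A$ be a toric system of the first kind on a rational surface, and let $E$ be a $(-1)$-class. To \emph{sort $A$ by $E$} means to repeat the following step as long as possible: choose a member $A_k$ with $\deg A_k=0$ and $A_k\cdot E<0$, and transpose at it. This puts the numbers $D_i\cdot E$ in non-decreasing order inside each block. The process stops, since there are finitely many blocks modulo the period and each step removes one inversion.

The next lemma is the heart of the paper.

\begin{lemma}
\label{lemma_key}
In this setting the following holds.
\begin{enumerate}
\item If a segment $S$ has $\deg S>0$ and $S\cdot E<0$, then $S=E$.
\item After $A$ is sorted by $E$, the class $E$ is a member.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $b=\deg(S-E)=\deg S-1$. Since $0<\deg S\le d$, we have $0\le b<d$. By \eqref{eq_square},
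$$(S-E)^2=(b-1)-2S\cdot E-1\ge b.$$
Now \eqref{eq_hodge} gives $db\le b^2$, so $b=0$. Then $S-E$ lies in $K^\perp$ and has non-negative square, so it is zero.

(2) We have $\sum A_i\cdot E=\deg E=1$, and at least two terms of this sum are nonzero by Lemma~\ref{lemma_basis}. Hence $A_m\cdot E<0$ for some $m$. If $A$ is sorted, then $\deg A_m>0$, and $A_m=E$ by (1).
\end{proof}

\begin{theorem}
\label{thm_augm}
Let $X=X_r\to\ldots\to X_0$ be any sequence of blow-downs of $(-1)$-curves on rational surfaces, and let $A$ be a toric system of the first kind on $X$. Then some permutation of $A$ is obtained by elementary augmentations along this sequence from a toric system $B$ on $X_0$. All the systems involved are of the first kind, and $\Psi(B)\subset\Psi(A)$.
\end{theorem}
\begin{proof}
For $r=0$ take $B=A$. Otherwise sort $A$ by the exceptional curve of $X_r\to X_{r-1}$. By Lemma~\ref{lemma_key}, this curve becomes a member. Apply Lemma~\ref{lemma_contract}, and then the induction hypothesis to $A'$.
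\end{proof}

\section{Cyclic strong exceptional toric systems}
\label{section_crit}

For weak del Pezzo surfaces the following criterion is \cite[Theorem 5]{EXZ}. The use of Castelnuovo's criterion and of an anticanonical curve in the proof also follows \cite{EXZ}.

\begin{prop}
\label{prop_crit}
A toric system $A$ on a surface $X$ is cyclic strong exceptional if and only if $A$ is of the first kind, $X$ is a weak del Pezzo surface, and no class in $\Psi(A)$ is effective.
\end{prop}
\begin{proof}
Suppose $A$ is cyclic strong exceptional. Every segment $S$ has $h^0(S)=\chi(S)=\deg S$ and $h^0(-S)=0$. So $A$ is of the first kind and no class in $\Psi(A)$ is effective. By Lemma~\ref{lemma_three}, $d\ge3$, and some member and its complement both have positive degree. Both are then effective, so $-K$ is effective and nonzero. Thus $h^0(2K)=0=h^1(\O_X)$, and $X$ is rational by Castelnuovo's criterion.

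Assume that an irreducible curve $C$ has $\deg C<0$. Then $C$ is a component of an anticanonical divisor, so $h^0(-K-C)>0$. For every segment $S$ we get
$$h^2(S-C)=h^0(K+C-S)\le h^0(-S)=0.$$
Together with $h^1(S)=0$, this gives $H^1(\O_C(S))=0$. Therefore $S\cdot C+1-p_a(C)\ge0$, and so
\begin{equation}
\label{eq_SC}
S\cdot C\ge-1\quad\text{for every segment } S.
\end{equation}
Taking for $S$ the complement of $A_i$, we find $A_i\cdot C\le\deg C+1\le 0$ for all $i$. By Lemma~\ref{lemma_basis}, at least two of these products are negative. As $n\ge3$, some segment contains two such members, and it violates \eqref{eq_SC}. Hence $-K$ is nef.

Conversely, assume the three conditions, and let $S$ be a segment with complement $S'$. The class $-S$ has negative degree or lies in $\Psi(A)$, so $h^0(-S)=0$. For the same reason $h^2(-S)=h^0(-S')=0$. Since $\chi(-S)=0$, we get $H^*(-S)=0$, and likewise $H^*(-S')=0$. By Lemma~\ref{lemma_three} and (W2) there is a smooth curve $Y\in|-K|$ of genus one. The sequence
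$$0\to\O_X(-S')\to\O_X(S)\to\O_Y(S)\to0$$
shows that $H^*(S)=H^*(\O_Y(S))$. So $h^2(S)=0$, and $h^1(S)=0$ if $\deg S>0$. If $\deg S=0$, then $h^1(S)=h^0(S)=0$ because $S\in\Psi(A)$. This proves \eqref{eq_cse}.
\end{proof}

The next corollary completes the proof of Theorem~\ref{thm_2}.

\begin{corollary}
\label{cor_descent}
If $A$ is cyclic strong exceptional, then so is every permutation of $A$, and so is every toric system $A'$ of which $A$ is an elementary augmentation.
\end{corollary}
\begin{proof}
Permutations preserve $\Psi(A)$, and $A'$ is of the first kind with $\Psi(A')\subset\Psi(A)$ by Lemma~\ref{lemma_contract}. Pull-back preserves effectivity and degree. Hence $X'$ is a weak del Pezzo surface and no class in $\Psi(A')$ is effective. Apply Proposition~\ref{prop_crit}.
\end{proof}

If $n$ consecutive terms of an exceptional helix generate $\D^b(\coh X)$, then any $n$ consecutive terms do (compare \cite{Bo}). Indeed, by Serre duality the twist by $-K$ takes the right orthogonal of $\langle\O_X(D_2),\ldots,\O_X(D_n)\rangle$ onto its left orthogonal, and it takes $\O_X(D_1)$ to $\O_X(D_{n+1})$. In this case we call the toric system \emph{full}.

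\begin{corollary}[Compare {\cite[Proposition 2.21]{EL}}]
\label{cor_full}
On an iterated blow-up of $\P^2$, every cyclic strong exceptional toric system is full.
\end{corollary}
\begin{proof}
The only toric system on $\P^2$ is $(L,L,L)$, and $\O,\O(1),\O(2)$ generate $\D^b(\coh\P^2)$ by \cite{Be}. A transposition preserves fullness: look at $n$ consecutive terms that include the two interchanged ones. By Theorem~\ref{thm_augm} and Corollary~\ref{cor_descent}, it remains to show that \eqref{eq_augm} is full when $A'$ is.

Normalize $D_1=0$. The collection of $A$ consists of $\O_X(E)$ and the pull-back of the collection of $A'$, which contains $\O_X$. So it generates $p^*\D^b(\coh X')$ and the cokernel $\O_E(-1)$ of $\O_X\to\O_X(E)$. These generate $\D^b(\coh X)$ by Orlov's blow-up formula \cite[Theorem 4.3]{Or}.
\end{proof}

\section{Classification of surfaces}
\label{section_class}

\subsection{Chains}
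In the Picard lattice, every chain looks like the result of blowing up four infinitely near points.

\begin{lemma}
\label{lemma_tower}
Let $C_1,C_2,C_3$ be a chain on a weak del Pezzo surface $X$ with $d\ge3$. After reversing the chain if necessary, there are pairwise orthogonal $(-1)$-classes $M_1,\ldots,M_4$ with $C_i=M_i-M_{i+1}$. In particular, $\rho(X)\ge5$ and $d\le5$.
\end{lemma}
\begin{proof}
The curves $C_i$ are independent, so $\rho(X)\ge3$. By (W1), $\Pic(X)$ is generated by the $(-1)$-classes $E_i$ and $L-E_1-E_2$. By \eqref{eq_half} and unimodularity, some $(-1)$-class $M$ has $M\cdot(C_1+C_3)$ odd. The reflections in $C_1,C_2,C_3$ generate a finite group, and they preserve this parity because $C_i\cdot(C_1+C_3)=\pm2$. Replace $M$ by an element of its orbit whose product with a fixed ample class is smallest. As the orbit contains $M+(M\cdot C_i)C_i$, we then have $M\cdot C_i\ge0$ for all $i$.

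Put $R=C_1+C_2+C_3$. The class $M+R$ has degree $1$ and square $2M\cdot R-3$, so $M\cdot R\le1$ by \eqref{eq_hodge}. Hence, up to reversal, $M\cdot C_1=M\cdot C_2=0$ and $M\cdot C_3=1$. It follows that
$$M_4=M,\quad M_3=M+C_3,\quad M_2=M+C_2+C_3,\quad M_1=M+R$$
are $(-1)$-classes. Their differences have square $-2$, so they are pairwise orthogonal.
\end{proof}

\subsection{Necessity}

\begin{prop}
\label{prop_necessary}
If a surface $X$ has a cyclic strong exceptional collection of line bundles of maximal length, then $X$ is a weak del Pezzo surface with $d\ge3$ that satisfies \eqref{eq_star}.
\end{prop}
\begin{proof}
Let $A$ be the toric system of the collection (Lemma~\ref{lemma_ts}). By Proposition~\ref{prop_crit} and Lemma~\ref{lemma_three}, only \eqref{eq_star} has to be checked. Take a chain and the classes $M_1,\ldots,M_4$ of Lemma~\ref{lemma_tower}. For $k\ne l$ one of $\pm(M_k-M_l)$ is effective, so $M_k-M_l\notin\Psi(A)$.

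We claim that sorting by $M_k$ does not disturb a member equal to $M_l$ with $l\ne k$. Each step is a transposition at a member $R$ with $\deg R=0$ and $R\cdot M_k<0$, and it affects only $R$ and its two neighbours. If $M_l$ were a neighbour, then $R+M_l$ would be a segment of degree $1$ whose product with $M_k$ is negative. By Lemma~\ref{lemma_key}(1) it would equal $M_k$. Then $M_k-M_l=R\in\Psi(A)$, which is false.

So, after sorting by $M_1,M_2,M_3,M_4$ in turn, all four classes are members. They are pairwise orthogonal, so no two are neighbours, and $n\ge8$. Each has degree $1$, so $d\ge4$. By \eqref{eq_12}, $n=8$ and $d=4$. Thus the $M_k$ alternate with four members of degree $0$.

The class $K+\sum M_k$ has product $-2$ with each $M_k$ and product $2$ with each of the other members. By Lemma~\ref{lemma_basis} and unimodularity it lies in $2\Pic(X)$. It is congruent modulo $2$ to $K+C_1+C_3=K+M_1-M_2+M_3-M_4$.
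\end{proof}

\subsection{Sufficiency}
Up to isometry and renumbering, the toric systems below appear in \cite[Table 5]{EXZ}; see also \cite{HP}. The role of the configurations $3\sA_2$ and $4\sA_1$, which underlies Case 1, was noticed in \cite{EXZ} from the list of types.

\begin{prop}
\label{prop_sufficient}
A weak del Pezzo surface $X$ with $d\ge3$ that satisfies \eqref{eq_star} has a full cyclic strong exceptional collection of line bundles.
\end{prop}
\begin{proof}
On $\F_0$ and $\F_2$ write $-K=2F+2G$, where $F$ is a fibre, $G^2=0$ and $F\cdot G=1$. The toric system $(F,G,F,G)$ has all degrees equal to $2$, so it is cyclic strong exceptional by Proposition~\ref{prop_crit}. Its collection consists of the pull-back $\O_X,\O_X(F)$ of a full collection on $\P^1$ and the twist of this pair by $F+G$, a class of degree one on the fibres. It is full by Orlov's projective bundle formula \cite[Corollary 2.7]{Or}.

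By (W1) we may now assume that $X$ is an iterated blow-up of $\P^2$. Put $\Phi=\Phi(X)$. By (W3), Proposition~\ref{prop_crit} and Corollary~\ref{cor_full}, it is enough to find a toric system $B$ of the first kind on $X$ with $\Psi(B)\cap\Phi=\emptyset$.

\medskip
\textbf{Case 1: there is no chain.} Then all components of $\Phi$ have type $\sA_1$ or $\sA_2$. Blow up any $d-3$ points of $X$ to get a surface $\widetilde X$, which need not be weak del Pezzo, and regard $\Phi$ as a subset of $\Pic(\widetilde X)$. The roots of $\Pic(\widetilde X)$ are
$$E_i-E_j,\qquad \pm L_{ijk},\qquad \pm Z,\quad\text{where } Z=2L-E_1-\ldots-E_6.$$
They form a root system of type $\sE_6$ \cite[\S25]{Ma}, so the Weyl group permutes them transitively. Only the intersection form and the formula for the canonical class matter below. We may therefore move the basis $L,E_1,\ldots,E_6$ by the Weyl group, and in particular renumber the $E_i$. We claim that in a suitable basis
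\begin{equation}
\label{eq_Phi}
\Phi\subset\{\pm Z,\pm L_{123},\pm L_{456}\}\cup\{E_i-E_j\mid 0<|i-j|\le2\}.
\end{equation}

Indeed, if $\Phi\ne\emptyset$, choose a component, of type $\sA_2$ if there is one, and arrange that it contains $Z$. Since $Z\cdot L_{ijk}=-1$ and $Z\cdot(E_i-E_j)=0$, the other components consist of roots $E_i-E_j$. If the chosen component has type $\sA_2$, it contains some $L_{ijk}$, so after renumbering it is $\{\pm Z,\pm L_{123},\pm L_{456}\}$. A root $E_i-E_j$ orthogonal to it has $i,j\le3$ or $i,j\ge4$. If all components have type $\sA_1$, the other components correspond to disjoint pairs $\{i,j\}$, which we may take among $\{1,2\},\{3,4\},\{5,6\}$. This proves \eqref{eq_Phi}.

Now consider the toric system
$$A=(E_1-E_4,\ E_4,\ L_{124},\ E_2-E_5,\ E_5,\ L_{235},\ E_3-E_6,\ E_6,\ L_{136})$$
on $\widetilde X$. Its degrees are $(0,1,0,0,1,0,0,1,0)$, and its segments of degree $0$ are
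$$L_{124},\ E_2-E_5,\ L_{145};\qquad L_{235},\ E_3-E_6,\ L_{256};\qquad L_{136},\ E_1-E_4,\ L_{346}.$$
Each of them has two indices that differ by $3$, so $\Psi(A)\cap\Phi=\emptyset$ by \eqref{eq_Phi}. Theorem~\ref{thm_augm}, applied to $\widetilde X\to X$, gives the required $B$.

\medskip
\textbf{Case 2: there is a chain $C_1,C_2,C_3$.} First, the chain is a whole component of the Dynkin diagram. For suppose another $(-2)$-curve $C$ meets it. The diagram is a forest with simple edges, so $C$ meets just one $C_i$, and only once. By \eqref{eq_star} the number $C\cdot(C_1+C_3)$ is even, so $i=2$. Then $C_1,C_2,C$ is also a chain. Condition \eqref{eq_star} for the two chains gives $C+C_3\in2\Pic(X)$, contrary to \eqref{eq_half}. Consequently, every root in $\Phi$ is either a combination of the $C_i$ or orthogonal to all of them.

Take $M_1,\ldots,M_4$ as in Lemma~\ref{lemma_tower}, and let $U$ be their orthogonal complement, a unimodular lattice. By \eqref{eq_star} we can write $-K+\sum M_k=2H$. Then $H\in U$ and $4H^2=d+4$. As $3\le d\le5$, we get $d=4$ and $H^2=2$, and $U$ has signature $(1,1)$. The lattice $U$ is even, because $D^2\equiv\deg D=2H\cdot D\pmod 2$ for $D\in U$. So it has a basis $F,G$ with $F^2=G^2=0$ and $F\cdot G=1$. Changing both signs if necessary, we have $H=F+G$. Hence
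\begin{multline*}
B=(M_1,\ F-M_1-M_2,\ M_2,\ G-M_2-M_3,\\ M_3,\ F-M_3-M_4,\ M_4,\ G-M_4-M_1)
\end{multline*}
is a toric system with degrees $(1,0,1,0,1,0,1,0)$. Up to sign, $\Psi(B)$ consists of the four members of degree $0$. None of them is a combination of the $C_i=M_i-M_{i+1}$, and none is orthogonal to all the $C_i$. So $\Psi(B)\cap\Phi=\emptyset$.
\end{proof}

Propositions~\ref{prop_necessary} and~\ref{prop_sufficient} are the implications (1)$\Rightarrow$(3) and (3)$\Rightarrow$(2) of Theorem~\ref{thm_1}. The implication (2)$\Rightarrow$(1) is immediate, so the theorem is proved.

\appendix
\section{The answer in terms of types}
\label{section_app}

Here we translate condition (3) of Theorem~\ref{thm_1} into the notation of \cite[Table 5]{EXZ}. The list of types of weak del Pezzo surfaces (see \cite{CT}, or \cite[Appendix A]{EXZ}) is needed only for this translation. A type is named by its Dynkin diagram, followed by the number of $(-1)$-curves when the diagram does not determine it.

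A surface has no chain exactly when all components of its diagram are $\sA_1$ or $\sA_2$, and then \eqref{eq_star} holds trivially. By Lemma~\ref{lemma_tower} this covers all surfaces with $d\ge6$. If there is a chain, Case 2 above shows that \eqref{eq_star} requires $d=4$ and requires the chain to be a component. Four types of degree $4$ have a component $\sA_3$. For $(\sA_3,4)$, $\sA_1+\sA_3$ and $2\sA_1+\sA_3$, the chain is $L_{123},E_3-E_4,E_4-E_5$ in a suitable basis, and $K+C_1+C_3=-2L+2E_4$. For $(\sA_3,5)$ it is $E_2-E_3,E_3-E_4,E_4-E_5$, and the coefficient of $L$ in $K+C_1+C_3$ is odd. We obtain the following list, which is the list of \cite[Theorem 1]{EXZ}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|>{\raggedright\arraybackslash}p{6.6cm}|>{\raggedright\arraybackslash}p{3.6cm}|}
\hline
$d$ & no chain & a chain satisfying \eqref{eq_star}\\
\hline
$\ge6$ & all types & \\
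\hline
$5$ & $\emptyset$, $\sA_1$, $2\sA_1$, $\sA_2$, $\sA_1{+}\sA_2$ & \\
\hline
$4$ & $\emptyset$, $\sA_1$, $(2\sA_1,9)$, $(2\sA_1,8)$, $\sA_2$, $3\sA_1$, $\sA_1{+}\sA_2$, $4\sA_1$, $2\sA_1{+}\sA_2$ & $(\sA_3,4)$, $\sA_1{+}\sA_3$, $2\sA_1{+}\sA_3$\\
\hline
$3$ & $\emptyset$, $\sA_1$, $2\sA_1$, $\sA_2$, $3\sA_1$, $\sA_1{+}\sA_2$, $4\sA_1$, $2\sA_1{+}\sA_2$, $2\sA_2$, $\sA_1{+}2\sA_2$, $3\sA_2$ & \\
\hline
\end{tabular}
\end{center}

\end{document}
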